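\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\theoremstyle{definition}
\newtheorem{Not}{Notation}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\title{A short proof that a large space of matrices generates the full matrix semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a field. A theorem of de Seguins Pazzis states that every affine subspace of $\Mat_n(\K)$
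of codimension less than $n-1$ generates the multiplicative semigroup $\Mat_n(\K)$.
We derive it from Gaussian elimination and a few dimension counts.
The proof treats all fields, all such subspaces and all ranks at once, and it shows that $3n^2-n$ factors suffice.
We also give short proofs of the two companion theorems, on the span of the products of pairs
and on products of two matrices from a hyperplane.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is any field, $\Mat_n(\K)$ is the algebra of $n \times n$ matrices over $\K$, and $\GL_n(\K)$ is its group of units.
Vectors of $\K^n$ are columns, $(e_1,\dots,e_n)$ is the standard basis, and $E_{i,j}:=e_ie_j^T$.
Affine subspaces are non-empty. We write $V^\bot$ for the orthogonal of a linear subspace $V$ of $\Mat_n(\K)$
under the non-degenerate form $(A,B) \mapsto \tr(AB)$.
We will often use the inequality
\begin{equation}\label{rank}
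\rk f \leq \dim f(V)+\codim V,
\end{equation}
which holds for every linear map $f$ defined on $\Mat_n(\K)$.

\vskip 2mm
It is classical that a proper subalgebra of $\Mat_n(\K)$ has codimension at least $n-1$.
In \cite{dSP}, de Seguins Pazzis obtained three refinements of this fact. Our purpose is to prove them more simply.

\begin{Not}
For a subset $\calV$ of $\Mat_n(\K)$, an integer $p \geq 1$ and a vector $x \in \K^n$, we put
$$\calV^{(p)}:=\bigl\{A_1\cdots A_p \mid A_1,\dots,A_p \in \calV\bigr\}
\quad \text{and} \quad \calV x:=\bigl\{Ax \mid A \in \calV\bigr\}.$$
More generally, a product of sets of matrices means the set of products of their elements.
\end{Not}

\begin{theo}\label{span}
If $V$ is a linear subspace of $\Mat_n(\K)$ with $\codim V<n-1$, then $V^{(2)}$ spans $\Mat_n(\K)$.
\end{theo}

\begin{theo}[Main theorem]\label{main}
If $\calV$ is an affine subspace of $\Mat_n(\K)$ with $\codim \calV<n-1$, then $\calV$ generates the semigroup
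$\bigl(\Mat_n(\K),\times\bigr)$. More precisely,
$$\Mat_n(\K)=\calV^{(3n^2-n)}.$$
\end{theo}

\noindent The hypothesis on the codimension cannot be relaxed in either statement, since the matrices that leave
$\K e_1$ invariant form a subalgebra of codimension $n-1$.

\begin{theo}\label{hyper}
If $n \geq 3$ and $H_1,H_2$ are linear hyperplanes of $\Mat_n(\K)$, then $\Mat_n(\K)=H_1H_2$.
\end{theo}

Theorem \ref{span} is Theorem 1 of \cite{dSP}, and Theorem \ref{hyper} is Theorem 14 there (Theorem 3 when $H_1=H_2$).
Theorem \ref{main} is Theorem 6 of \cite{dSP} (Theorem 2 for linear subspaces), except for the number of factors,
which is not estimated there. We do not claim that this number is optimal. In particular, we leave open
the question, suggested in \cite{dSP}, whether two factors always suffice for a linear subspace.

The only earlier proof of the main theorem that we know is the original one.
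It first reduces the problem to invertible matrices, by means of an affine version of Flanders's theorem \cite{dSPaff}.
It then proceeds by induction on $n$, which requires $\calV$ to be conjugated into a suitable position.
A classification shows that this can be done except for the level sets of the trace in $\Mat_3(\K)$.
These are handled by explicit computations, with a separate argument for the field with two elements.

The proof below needs none of these steps. The idea is to obtain elementary operations
\emph{only up to an invertible left factor}, over which we keep no control.
Two matrices of $\calV$ are enough for this, and the factor does not depend on the coefficient of the operation.
When operations are composed, the unwanted factors gather into a single $P \in \GL_n(\K)$.
Thus the semigroup generated by $\calV$ contains $P\,\Mat_n(\K)$, which is $\Mat_n(\K)$.

Some ingredients are borrowed. Lemma \ref{dieudonne} is Dieudonn\'e's theorem for affine subspaces \cite{Dieudonne,dSPaff},
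and the use of pivot positions in its proof is in the spirit of Meshulam \cite{Meshulam}.
Lemma \ref{prescribed} and its proof are essentially Lemma 7 of \cite{dSP}.
Perturbing one factor by a rank $1$ matrix is also a device of \cite{dSP} (Proposition 8), and
rewriting a product of translates as a translate of a product of conjugates is a standard manipulation in group theory.
Every auxiliary result is proved here.

\vskip 2mm
Sections \ref{pairs}, \ref{semigroup} and \ref{hyperplanes} contain the proofs of Theorems \ref{span}, \ref{main} and \ref{hyper},
in that order. Each can be read on its own.

\section{The span of the products of pairs}\label{pairs}

The first estimate below comes from the proof of Proposition 5 of \cite{dSP}.
Following it with a second one lets us dispense with commutators and with Frobenius's formula for the dimension of a centralizer.

\begin{proof}[Proof of Theorem \ref{span}]
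Suppose that $V^{(2)}$ does not span $\Mat_n(\K)$. Then some $D \neq 0$ satisfies $\tr(DAB)=0$ for all $A,B \in V$.
The map $A \mapsto DA$ has rank $n \rk D$ and sends $V$ into $V^\bot$, so \eqref{rank} gives
$$n \rk D \leq 2 \codim V<2n.$$
Hence $D=xy^T$ for non-zero vectors $x,y$, and $(y^TA)(Bx)=0$ for all $A,B \in V$. It follows that
$\dim (y^TV)+\dim (Vx) \leq n$.

The kernel of $A \mapsto (y^TA,Ax)$ is isomorphic to the space of linear maps from $\K^n/\K x$ to $\Ker y^T$,
so it has dimension $(n-1)^2$, and the map has rank $2n-1$.
Now \eqref{rank} gives $2n-1 \leq n+\codim V$, a contradiction.
\end{proof}

\section{The semigroup generated by an affine subspace of small codimension}\label{semigroup}

In this section, $\calV$ is an affine subspace of $\Mat_n(\K)$ with translation vector space $V$, and $\codim V \leq n-2$.
For a rank $1$ matrix $R$, we consider the affine line
$$\ell(R):=\bigl\{I_n+tR \mid t \in \K\bigr\}.$$
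This line may contain a singular matrix.

\subsection{Invertible matrices with a prescribed value}

\begin{lemme}\label{dieudonne}
Every affine subspace $\calW$ of $\Mat_p(\K)$ with $\codim \calW<p$ contains an invertible matrix.
\end{lemme}

\begin{proof}
Solving a system of equations for $\calW$ yields a set $\Sigma$ of fewer than $p$ positions such that
the entries outside $\Sigma$ of a matrix of $\calW$ can be chosen freely.
So it is enough to show that, for any set $\Sigma$ of fewer than $p$ positions, the entries outside $\Sigma$ can be chosen
so that the matrix is invertible whatever its entries in $\Sigma$.

If $\Sigma$ is empty, take $I_p$. Otherwise, pick a row $i$ that meets $\Sigma$ and a column $j$ that does not.
Fill column $j$ with $1$ in row $i$ and $0$ elsewhere. Up to sign, the determinant is then that of the submatrix obtained by
deleting row $i$ and column $j$. This submatrix has fewer than $p-1$ positions in $\Sigma$, and we conclude by induction on $p$.
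\end{proof}

\begin{lemme}\label{prescribed}
Let $x,u$ be non-zero vectors with $u \in \calV x$. Then $Ax=u$ for some invertible $A \in \calV$.
\end{lemme}

\begin{proof}
After replacing $\calV$ with $P\calV Q$, where $P,Q \in \GL_n(\K)$ satisfy $Pu=e_1$ and $Qe_1=x$, we may assume $x=u=e_1$.
Let $\calG$ be the affine space of all matrices
$$\begin{bmatrix} 1 & L \\ 0 & N \end{bmatrix} \quad \text{with $N \in \Mat_{n-1}(\K)$ and $L$ any row.}$$
The intersection $\calV \cap \calG$ is non-empty, so it has codimension at most $n-2$ in $\calG$.
Its blocks $N$ therefore form an affine subspace of codimension at most $n-2$ in $\Mat_{n-1}(\K)$.
By Lemma \ref{dieudonne}, one of them is invertible.
\end{proof}

\subsection{Reaching a vector whose image is unconstrained}

\begin{lemme}\label{free}
For every non-zero $x \in \K^n$, there is a non-zero $z \in \calV x$ such that $\calV z=\K^n$.
\end{lemme}

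\begin{proof}
For $z \in \K^n$, put $c(z):=n-\dim Vz$. If $z_1,\dots,z_r$ are linearly independent, then
$A \mapsto (Az_1,\dots,Az_r)$ has rank $nr$ and sends $V$ into $Vz_1 \times \cdots \times Vz_r$, so \eqref{rank} gives
\begin{equation}\label{sum}
c(z_1)+\cdots+c(z_r) \leq n-2.
\end{equation}
Put $r:=n-c(x)$. The affine space $\calV x$ has dimension $r$, so its linear span has dimension at least $r$.
We can thus extend $z_1:=x$ to a linearly independent family $(z_1,\dots,z_r)$ with $z_2,\dots,z_r \in \calV x$.
By \eqref{sum},
$$c(z_2)+\cdots+c(z_r) \leq n-2-c(x)=r-2.$$
The sum has $r-1$ terms, all non-negative integers. Hence $c(z_i)=0$ for some $i \geq 2$, and $z:=z_i$ is suitable.
\end{proof}

\subsection{Elementary operations up to a left factor}

Here is the key step.

\begin{prop}\label{key}
For every rank $1$ matrix $R \in \Mat_n(\K)$, there exists $P \in \GL_n(\K)$ such that $P\,\ell(R) \subset \calV^{(2)}$.
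\end{prop}

\begin{proof}
Write $R=xy^T$. By Lemmas \ref{free} and \ref{prescribed}, there is an invertible $B \in \calV$ such that $z:=Bx$ satisfies $\calV z=\K^n$.
The matrices $uy^TB^{-1}$, for $u \in \K^n$, form a linear space of dimension $n>\codim V$,
so we can choose $u \neq 0$ with $uy^TB^{-1} \in V$.
As $u \in \calV z$, Lemma \ref{prescribed} provides an invertible $A \in \calV$ with $Az=u$.
Then, for all $t \in \K$,
$$AB\,(I_n+t\,xy^T)=AB+t\,uy^T=\bigl(A+t\,uy^TB^{-1}\bigr)\,B \in \calV^{(2)}.$$
Take $P:=AB$.
\end{proof}

\subsection{Completing the proof}

The next lemma is Gaussian elimination, arranged so that only the coefficients of the operations,
and not their positions, depend on the matrix.

\begin{lemme}\label{gauss}
With $m:=(3n^2-n)/2$, there are rank $1$ matrices $R_1,\dots,R_m$ such that
$$\Mat_n(\K)=\ell(R_1)\cdots \ell(R_m).$$
\end{lemme}

\begin{proof}
Let $M \in \Mat_n(\K)$. For $j=1,\dots,n-1$ in turn, perform the following operations, in which zero multiples are allowed.
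First add a multiple of each of the rows $j+1,\dots,n$ to row $j$, so as to make the $(j,j)$ entry non-zero,
unless it and all the entries below it vanish. Then add a multiple of row $j$ to each of the rows $j+1,\dots,n$,
so as to clear column $j$ below the diagonal.
This makes $n(n-1)$ operations, and the result is an upper triangular matrix $T=(t_{i,j})$.
Each operation is undone by left-multiplying by an element of a line $\ell(E_{i,k})$, where $(i,k)$ does not depend on $M$.

It remains to factor $T$. The matrix
$$C_j:=\bigl(I_n+(t_{j,j}-1)E_{j,j}\bigr)\prod_{i<j}\bigl(I_n+t_{i,j}E_{i,j}\bigr)$$
maps $e_j$ to $Te_j \in \Vect(e_1,\dots,e_j)$ and fixes the other standard basis vectors. Hence $T=C_n\cdots C_1$.
This uses $n(n+1)/2$ further lines, again independent of $M$, for a total of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that, for any rank $1$ matrices $R_1,\dots,R_k$, there exists $P \in \GL_n(\K)$ such that
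$$P\,\ell(R_1)\cdots\ell(R_k) \subset \calV^{(2k)}.$$
For $k=1$, this is Proposition \ref{key}. For $k>1$, choose by induction $Q \in \GL_n(\K)$ with
$Q\,\ell(R_2)\cdots \ell(R_k) \subset \calV^{(2k-2)}$, and let $P'$ be given by Proposition \ref{key} for the matrix $QR_1Q^{-1}$. Then
$$P'Q\,\ell(R_1)\cdots\ell(R_k)=\bigl[P'\,\ell(QR_1Q^{-1})\bigr]\,\bigl[Q\,\ell(R_2)\cdots\ell(R_k)\bigr] \subset \calV^{(2k)},$$
which proves the claim. Applying it to the matrices of Lemma \ref{gauss}, we obtain
$\Mat_n(\K)=P\,\Mat_n(\K) \subset \calV^{(2m)}$, with $2m=3n^2-n$.
\end{proof}

\section{Products of two matrices from hyperplanes}\label{hyperplanes}

Assume $n \geq 3$. The following statement is Proposition 13 of \cite{dSP}. As in that paper, we move along a family of
matrices whose inverses depend affinely on the parameter. We choose the family so that both equations can be solved directly.

\begin{prop}\label{inverse}
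For all non-zero $C,D \in \Mat_n(\K)$, there exists $P \in \GL_n(\K)$ such that $\tr(CP)=\tr(DP^{-1})=0$.
\end{prop}

\begin{proof}
The complement of a proper linear subspace spans $\K^n$, so there are bases $(x_i)$ and $(z_j)$ of $\K^n$
with $Dx_i \neq 0$ and $Cz_j \neq 0$ for all $i,j$.
For each $j$, at most one $i$ satisfies $Cz_j \in \K x_i$. For each $i$, at most one $j$ satisfies $Dx_i \in \K z_j$.
Since $2n<n^2$, we can find $x=x_i$ and $z=z_j$ such that both pairs $(x,Cz)$ and $(z,Dx)$ are linearly independent.

Choose $w \notin \Vect(x,Cz)$, and then $Q \in \GL_n(\K)$ with $Qx=z$ and $Qw=Dx$.
As $x$, $Cz$ and $w$ are linearly independent, some $y \in \K^n$ satisfies
$$y^Tx=0, \qquad y^TCz=-\tr(CQ), \qquad y^Tw=\tr(DQ^{-1}).$$
The matrix $P:=Q\,(I_n+xy^T)$ has inverse $(I_n-xy^T)\,Q^{-1}$, and
$$\tr(CP)=\tr(CQ)+y^TCz=0, \qquad \tr(DP^{-1})=\tr(DQ^{-1})-y^Tw=0. \qedhere$$
\end{proof}

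\begin{proof}[Proof of Theorem \ref{hyper}]
Let $C_1$ and $C_2$ span $H_1^\bot$ and $H_2^\bot$, and let $M \in \Mat_n(\K)$.
Apply Proposition \ref{inverse} to $C:=C_2$ and $D:=C_1M$, taking $D:=I_n$ instead if $C_1M=0$.
In both cases we get an invertible $P \in H_2$ with $\tr(C_1MP^{-1})=0$, that is, $MP^{-1} \in H_1$.
Therefore $M=(MP^{-1})\,P \in H_1H_2$.
\end{proof}

\end{document}
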